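\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\mad}{mad}
\newcommand{\Z}{\mathbb{Z}}

\title{Periodic patterns on a 2-factor: 2-distance 6-coloring of subcubic graphs without planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every subcubic graph of girth at least $10^5$ has 2-distance chromatic number at most 6. No assumption of planarity or of maximum average degree is needed. More generally, we show that in locally sparse subcubic graphs every obstruction to 2-distance 6-colorability has bounded size. In particular, six colors suffice when every connected subgraph on at most $2\cdot10^6$ vertices has at most one more edge than it has vertices. In this last statement, both the number of colors and the number of edges are best possible. It follows that a random cubic graph has 2-distance chromatic number 5 or 6 with high probability.
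\end{abstract}

Most bounds on the 2-distance chromatic number of subcubic graphs are proved by discharging. One uses Euler's formula, or a bound on the maximum average degree ($\mad$), to find short faces or many vertices of degree 2 close to each other, and then extends a coloring of the rest of the graph. A cubic graph of large girth has no such configuration. In this paper we give a global coloring procedure that reaches six colors on these graphs too.

A 2-distance $q$-coloring of a graph $G$ assigns one of $q$ colors to each vertex so that vertices at distance 1 or 2 get different colors. The least such $q$ is denoted $\chi^2(G)$. Wegner~\cite{Weg} conjectured sharp bounds on $\chi^2$ for planar graphs. His bound of 7 for subcubic planar graphs was proved by Thomassen~\cite{Tho} and by Hartke, Jahanbekam and Thomas~\cite{HJT}, and his bound for large maximum degree was recently proved by Lu and Wang~\cite{LW}. We refer to Cranston~\cite{Cra} for a survey.

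Much work has gone into deciding when six colors suffice for a subcubic graph. For planar graphs, this was proved for girth at least 10 by Dvo\v{r}\'ak, \v{S}krekovski and Tancer~\cite{DST}, and for girth at least 9 by Cranston and Kim~\cite{CK}. Kim and Luo proved it for planar graphs with no cycle of length 4 to 8 (see~\cite{KLL} for a strengthening), and it is conjectured for cubic bipartite planar graphs~\cite{FHS}. Our starting point is the following computer-assisted result.

\begin{theorem}[La and Valicov~\cite{LV}]\label{thm:LV}
Every planar subcubic graph $G$ of girth at least $8$ satisfies $\chi^2(G)\le 6$.
\end{theorem}

La and Valicov discuss whether planarity can be replaced by a bound on $\mad$. Without planarity, Cranston and Kim~\cite{CK} showed that six colors suffice when $\mad<18/7$ and the girth is at least 7, that seven suffice when $\mad<14/5$, and that eight suffice for every connected subcubic graph except the Petersen graph. Their results hold for list coloring. To our knowledge, eight is the best published bound for cubic graphs of large girth; the asymptotic results of Alon and Mohar~\cite{AM} concern large degrees. We show that for large girth, planarity and the bound on $\mad$ can both be dropped.

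\begin{theorem}\label{thm:girth}
Every subcubic graph $G$ of girth at least $10^5$ satisfies $\chi^2(G)\le 6$.
\end{theorem}

Short cycles may be allowed, as long as boundedly many lie close together. In that case, whether six colors suffice is decided by small subgraphs. For a connected graph $C$, let $\mu(C)=|E(C)|-|V(C)|+1$ be its cyclomatic number.

\begin{theorem}\label{thm:local}
Let $k\ge1$ and $q\ge 6$ be integers, and let $G$ be a subcubic graph. Suppose that every connected subgraph $C$ of $G$ on at most $10^6k$ vertices satisfies $\mu(C)\le k$ and $\chi^2(C)\le q$. Then $\chi^2(G)\le q$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $G$ be a subcubic graph in which every connected subgraph $C$ on at most $2\cdot10^6$ vertices satisfies $|E(C)|\le|V(C)|+1$. Then $\chi^2(G)\le6$. This is false with $5$ in place of $6$, and false with $|V(C)|+2$ in place of $|V(C)|+1$.
\end{corollary}

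The idea of the proof is to split the six colors into three pairs, called \emph{classes}, and to assign the classes periodically along a 2-factor. Each vertex then causes only one conflict across its matching edge. The conflicts thus form a graph with at most one cycle per component, and if there is no cycle then two colors per class are enough. Two difficulties remain: the cycles of the 2-factor need not have length divisible by 3, and the conflict cycles must be destroyed. We treat both by cutting the 2-factor into long blocks, giving each block a random phase, and reversing the periodic pattern once per block at a suitable vertex.

Several ingredients have precedents. Thomassen~\cite{Tho} splits the colors into separate palettes. Taking every third vertex along a path is classical in domination theory~\cite{Reed,LR}. Kang~\cite{Kang} constructs distance-two labelings of cubic graphs along a Hamiltonian cycle. Kaiser, King and Kr\'al'~\cite{KKK} cut a 2-factor into paths in order to color graphs of large girth fractionally.

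Section~\ref{sec:useful} contains the tools. In Section~\ref{sec:structure} we reduce a minimal counterexample to a cubic graph of large girth with a perfect matching, and in Section~\ref{sec:procedure} we color it. Section~\ref{sec:discussion} proves Corollary~\ref{cor:sharp} and discusses what remains open, and Section~\ref{sec:random} treats random cubic graphs. The proofs use no computer, and we have not optimized the constants.

\paragraph{Notations:} Graphs are finite and simple. A \emph{$d$-vertex} is a vertex of degree $d$, and $N[v]$ is the closed neighborhood of $v$. A vertex \emph{sees} the vertices at distance 1 or 2 from it. A cycle is \emph{short} if its length is less than $10^5$. Our six colors are the elements of $\Z_3\times\{0,1\}$, and the \emph{class} of a color is its first coordinate. Given a map $c\colon V(G)\to\Z_3$, we call $c(v)$ the class of $v$. The \emph{conflict graph} $\Gamma_c$ has vertex set $V(G)$, two vertices being adjacent when they see each other and have the same class.

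\section{Useful observations and lemmata}\label{sec:useful}

\begin{observation}\label{obs:bits}
If $b\colon V(G)\to\{0,1\}$ is a proper coloring of $\Gamma_c$, then $v\mapsto(c(v),b(v))$ is a 2-distance 6-coloring of $G$. When $\Gamma_c$ is a forest, such a map $b$ exists and can be prescribed on one vertex of each component.
\end{observation}

We use the Lov\'asz Local Lemma in the following form.

\begin{lemma}\label{lem:LLL}
Consider finitely many independent random variables and a finite family of events. Each event involves a nonempty set of at most $s$ of the variables and is determined by them. Suppose that, for each variable, the probabilities of the events involving it sum to at most $1/(4s)$. Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
Put $x_E=2\Pr(E)\le1/2$. For each event $E$, the numbers $x_{E'}$ over the other events $E'$ sharing a variable with $E$ sum to at most $1/2$. Hence $x_E\prod_{E'}(1-x_{E'})\ge x_E/2=\Pr(E)$, which is the hypothesis of the general Local Lemma~\cite[Lemma~5.1.1]{AS}.
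\end{proof}

The next lemma completes a subcubic graph to a cubic one.

\begin{lemma}\label{lem:complete}
Let $H$ be a subcubic graph with no short cycle, having a matching that covers all its 3-vertices. Then $H$ is a subgraph of a cubic graph $K$ that has no short cycle and has a perfect matching. Moreover, vertices at distance at least $2\cdot10^5$ in $H$ are at distance at least $2\cdot10^5$ in $K$.
\end{lemma}

\begin{proof}
Attach $3-d_H(v)$ half-edges to each vertex $v$, and number all half-edges from $1$ to $h$. If $h=0$, take $K=H$. Otherwise, at each vertex not covered by the matching, call one half-edge \emph{special}.

Let $R$ be an $h$-regular bipartite graph with no cycle of length less than $2\cdot10^5$. Such a graph is obtained as the bipartite double cover of a regular graph of large girth~\cite{ES}. By K\H{o}nig's theorem, $R$ has a proper edge-coloring with colors $1,\dots,h$. Take one copy of $H$ for each vertex of $R$. For each edge of $R$ of color $i$, join the $i$-th half-edges of the two corresponding copies into a new edge. The resulting graph $K$ is cubic. The copies of the matching, together with the new edges made of special half-edges, form a perfect matching.

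Consider a cycle of $K$, or a path with both ends in one copy of $H$. If it uses a new edge, then its new edges form a nonempty closed trail in $R$, so its length is at least $2\cdot10^5$. The claims on cycles and distances follow, identifying $H$ with any one copy.
\end{proof}

\section{Structural properties of a minimal counterexample}\label{sec:structure}

We prove Theorems~\ref{thm:girth} and~\ref{thm:local} together, setting $q=6$ for the former. Let $G$ be a counterexample to one of them with as few vertices as possible. The hypotheses of both theorems pass to subgraphs, so every subgraph of $G$ with fewer vertices has a 2-distance $q$-coloring.

\begin{lemma}\label{lem:bridgeless}
Graph $G$ is connected, has minimum degree at least $2$, and has no bridge.
\end{lemma}

\begin{proof}
Components can be colored separately. A vertex $v$ of degree at most 1 sees at most three vertices and is internal to no path, so a coloring of $G-v$ extends to $v$.

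Suppose $uv$ is a bridge. Let $G_u$ be the component of $G-uv$ containing $u$, with the vertex $v$ and the edge $uv$ added. Define $G_v$ symmetrically. Both graphs have fewer vertices than $G$, since $u$ and $v$ have degree at least 2. Color them, and permute the colors in one so that the two colorings agree on $u$ and $v$. Every path of length at most 2 lies in $G_u$ or in $G_v$, so we obtain a coloring of $G$.
\end{proof}

\begin{lemma}\label{lem:matching}
Graph $G$ has a matching covering all its 3-vertices.
\end{lemma}

\begin{proof}
Take two copies of $G$ and join the two copies of each 2-vertex by an edge. By Lemma~\ref{lem:bridgeless}, we get a cubic graph with at most one bridge. By Petersen's theorem~\cite{Pet}, a cubic graph with at most two bridges has a perfect matching. Its restriction to one copy of $G$ is as required.
\end{proof}

We now set the short cycles aside. Let $\lambda=250000$. An \emph{ear} of a subgraph $Y$ of $G$ is a path of length between $1$ and $\lambda$ whose two ends lie in $Y$ and which has no edge or internal vertex in $Y$. Start with $Y$ empty and, as long as possible, add to $Y$ an ear or a short cycle disjoint from $Y$. From now on $Y$ is the final subgraph. Let $H=G-V(Y)$, and let $T$ be the set of vertices of $H$ with a neighbor in $Y$.

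\begin{lemma}\label{lem:Y}
The following hold.
\begin{enumerate}[(a)]
\item The subgraph $Y$ is induced. Every vertex of $Y$ has at most one neighbor in $H$, and every vertex of $H$ has at most one neighbor in $Y$.
\item The graph $H$ has no short cycle, and the vertices of $T$ are pairwise at distance at least $2\cdot10^5$ in $H$.
\item The graph $Y$ has a 2-distance $q$-coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $Y$ has degree at least 2 in $Y$, hence at most one neighbor in $H$. The rest of (a) says that $Y$ has no ear of length 1 or 2. A short cycle of $H$ could be added to $Y$. A path in $H$ of length less than $2\cdot 10^5$ between two vertices of $T$ would extend to an ear, as these two vertices have distinct neighbors in $Y$. This proves (b).

In the case of Theorem~\ref{thm:girth}, the graph $Y$ is empty and (c) is trivial. Consider the case of Theorem~\ref{thm:local}. Throughout the construction, every component $C$ of $Y$ satisfies
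\begin{equation}\label{eq:size}
|V(C)|\le(2\mu(C)-1)\lambda .
\end{equation}
Indeed, this holds for a short cycle. An ear adds fewer than $\lambda$ vertices, and it either increases the cyclomatic number of one component by 1 or merges two components, whose cyclomatic numbers add up. Both operations preserve~\eqref{eq:size}.

Suppose that some step creates a component $C$ with $\mu(C)>k$, and consider the first such step. Then $\mu(C)\le2k$, so $|V(C)|<4k\lambda=10^6k$ by~\eqref{eq:size}, contrary to the hypothesis. Hence every component of the final graph $Y$ has cyclomatic number at most $k$. It therefore has at most $10^6k$ vertices, and is colorable by hypothesis.
\end{proof}

A 3-vertex of $H$ has all its neighbors in $H$. So the matching of Lemma~\ref{lem:matching}, restricted to $H$, covers all 3-vertices of $H$. By Lemmas~\ref{lem:complete} and~\ref{lem:Y}, the graph $H$ lies in a cubic graph $K$ with no short cycle and with a perfect matching, in which the vertices of $T$ are pairwise at distance at least $2\cdot10^5$.

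\section{Coloring procedure}\label{sec:procedure}

The procedure has three rounds. The first two prove the following proposition, and the third uses it to color $G$.

\begin{proposition}\label{prop:main}
Let $K$ be a cubic graph of girth at least $10^5$ with a perfect matching. Let $T$ be a set of vertices pairwise at distance at least $2\cdot10^5$, and for each $t\in T$ let $\alpha_t,\beta_t$ be distinct elements of $\Z_3$. Then there is a map $c\colon V(K)\to\Z_3$ such that:
\begin{enumerate}[(i)]
\item every closed neighborhood contains vertices of all three classes;
\item $\Gamma_c$ is a forest whose components have diameter at most $401$;
\item every $t\in T$ has class $\beta_t$ and has exactly one neighbor of class $\alpha_t$.
\end{enumerate}
\end{proposition}

Let $M$ be a perfect matching of $K$, and orient each cycle of the 2-factor $F=K-M$. We write $v^-$ and $v^+$ for the predecessor and the successor of $v$ on $F$. The neighbor of $v$ in $M$ is its \emph{partner} $v^*$.

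\paragraph{Blocks and windows:} A cycle of $F$ has length $\ell\ge10^5$. Divide its vertices as equally as possible into $2\lfloor\ell/40000\rfloor$ subpaths, called \emph{blocks}. The number of blocks on the cycle is even and at least 4, and each block has between $20000$ and $30000$ vertices. We write $B^-$ and $B^+$ for the blocks before and after $B$. Give each block a sign $\varepsilon_B\in\{1,-1\}$ so that consecutive blocks have opposite signs. In each block, fix four disjoint subpaths on $4802$ vertices each, called its \emph{windows}.

The girth is used through the following observation.

\begin{observation}\label{obs:girth}
If two vertices are joined by a path of length at most $10^4$ containing an edge of $M$, then they do not both lie in the union of three consecutive blocks.
\end{observation}

Indeed, they would otherwise also be joined by a path of $F$ of length less than $90000$, and the union of the two paths would contain a short cycle.

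\subsection{First round: random patterns}

To each block $B$ we associate a variable $X_B=(\theta_B,W_B)$, where $\theta_B\in\Z_3$ and $W_B$ is one of the four windows of $B$. The \emph{pattern} $\pi_B$ is the map from the path $B^-\cup B$ to $\Z_3$ that equals $\theta_B$ on the first vertex of $B$ and satisfies
\[
\pi_B(v^+)=\pi_B(v)+\varepsilon_B
\]
along this path. A vertex $v$ of $B$ thus has two proposed classes, $\pi_B(v)$ and $\pi_{B^+}(v)$. We will pass from the first pattern to the second somewhere inside $W_B$. Accordingly, define the set of possible classes of $v$ by
\[
A(v)=\begin{cases}
\{\pi_B(v)\}&\text{if $v$ comes before $W_B$ in $B$},\\
\{\pi_B(v),\pi_{B^+}(v)\}&\text{if $v\in W_B$},\\
\{\pi_{B^+}(v)\}&\text{if $v$ comes after $W_B$ in $B$}.
\end{cases}
\]
We say that $v$ is \emph{settled} if $v\notin W_B$, and then its \emph{value} is the unique element of $A(v)$. These data are determined by $X_B$ and $X_{B^+}$, which we call the \emph{variables of $v$}. Two vertices share a variable only if they lie in the same block or in consecutive blocks.

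\paragraph{Frozen variables:} For each $t\in T$, \emph{mark} $t$ with the class $\beta_t$, and mark $t^*$ with the class different from $\alpha_t$ and $\beta_t$. Two marked vertices are either partners or at distance at least $2\cdot10^5-2$. Using Observation~\ref{obs:girth} in the first case, we see that no two marked vertices share a variable.

Let $p$ be a marked vertex, lying in the block $B$. We fix $X_B$ and $X_{B^+}$ so that $p\notin W_B$ and so that $\pi_B(p)$ and $\pi_{B^+}(p)$ both equal the mark of $p$. These variables are \emph{frozen}, and the vertices of $B^-\cup B\cup B^+$ are \emph{affected} by $p$. All variables that are not frozen are chosen independently and uniformly at random.

An unaffected vertex $v$ has no frozen variable. It is settled with probability at least $3/4$, and given the chosen window, each of its two proposed classes is uniform. Hence, for every $a\in\Z_3$,
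\begin{equation}\label{eq:prob}
\Pr(v\text{ is settled with value }a)\ge\frac14
\qquad\text{and}\qquad
\Pr(a\in A(v))\le\frac34\cdot\frac13+\frac14\cdot\frac23=\frac5{12}.
\end{equation}

\begin{lemma}\label{lem:indep}
Let $U$ be a set of vertices, any two of which are joined by a path of length at most $10^4$ containing an edge of $M$. Then no two vertices of $U$ share a variable, and at most two vertices of $U$ are affected.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:girth}, no two vertices of $U$ share a variable, and each marked vertex affects at most one vertex of $U$. A marked vertex is at distance less than $60000$ from the vertices it affects. So two marked vertices that affect vertices of $U$ are at distance less than $130000$, and must be partners. There are thus at most two such marked vertices.
\end{proof}

We now define two kinds of bad events.

\paragraph{Blocks with no good candidate:} A \emph{candidate} of $B$ is an internal vertex $z$ of the path $W_B$ such that $\pi_B(z)=\pi_{B^+}(z)$. Along $B$, the difference $\pi_B-\pi_{B^+}$ changes by $2\varepsilon_B\neq0$ at each step. So $B$ has exactly $4800/3=1600$ candidates, and the triples $\{z^-,z,z^+\}$ around them are disjoint subsets of $W_B$. A candidate $z$ is \emph{good} if
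\begin{itemize}
\item $(z^-)^*$ and $(z^+)^*$ are settled with value $\pi_B(z)-\varepsilon_B$, and
\item $z^*$ is settled with value $\pi_B(z)+\varepsilon_B$.
\end{itemize}
Let $E_B$ be the event that $B$ has no good candidate.

To bound its probability, condition on $X_B$ and $X_{B^+}$. This determines the candidates and the required values. By Observation~\ref{obs:girth}, the partners of the vertices of $W_B$ lie outside $B^-\cup B\cup B^+$, so none of their variables has been exposed. Any two of these partners are joined, through $W_B$, by a path of length at most $4803$ containing edges of $M$. So Lemma~\ref{lem:indep} applies to them, and for at least $1598$ candidates all three relevant partners are unaffected. By~\eqref{eq:prob}, these candidates are good independently, each with probability at least $4^{-3}$. Therefore
\begin{equation}\label{eq:EB}
\Pr(E_B)\le(63/64)^{1598}\le e^{-1598/64}<2\cdot10^{-11}.
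\end{equation}

The event $E_B$ involves $X_B$, $X_{B^+}$ and the variables of the partners of the vertices of $B$. This makes at most $60002$ variables. Conversely, each variable is a variable of at most $60000$ vertices, so it is involved in at most $60002$ events of this kind.

\paragraph{Monochromatic chains:} A \emph{chain} is a sequence $\mathbf u=(u_0,\dots,u_{200})$ of vertices such that $u_{i+1}\in\{(u_i^*)^-,(u_i^*)^+\}$ for $0\le i<200$. For a chain $\mathbf u$ and $a\in\Z_3$, let $E_{\mathbf u,a}$ be the event that $a\in A(u_i)$ for every $i$. It involves at most $402$ variables.

The walk $u_0u_0^*u_1u_1^*\dots u_{200}$ alternates between $M$ and $F$, so it never uses the same edge twice in a row. Its length is $400$, which is less than the girth, so it is a path. Thus Lemma~\ref{lem:indep} applies to $\{u_0,\dots,u_{200}\}$, and~\eqref{eq:prob} gives
\[
\Pr(E_{\mathbf u,a})\le(5/12)^{199}.
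\]
A term of a chain leaves two choices for the next term and two choices for the previous one. So a given vertex occupies a given position in $2^{200}$ chains. The events $E_{\mathbf u,a}$ involving a given variable therefore have total probability at most
\begin{equation}\label{eq:chain}
3\cdot60000\cdot201\cdot2^{200}\cdot(5/12)^{199}=86832000\cdot(5/6)^{200}<10^{-7},
\end{equation}
since $(5/6)^{200}<2\cdot10^{-16}$.

\medskip
By~\eqref{eq:EB} and~\eqref{eq:chain}, the bad events involving any one variable have total probability less than
\[
60002\cdot2\cdot10^{-11}+10^{-7}<2\cdot10^{-6}<\frac1{4\cdot60002}.
\]
We apply Lemma~\ref{lem:LLL} with $s=60002$, regarding the frozen variables as constant random variables. It gives values of the variables for which no bad event occurs, and we fix such values.

\subsection{Second round: patterns to classes}

In each block $B$, choose one good candidate $z_B$ and call it a \emph{turning vertex}. On the path of $F$ from $z_{B^-}$ to $z_B$, ends included, set $c=\pi_B$. This is consistent, because the two patterns meeting at a turning vertex agree on it. Note that $c(v)\in A(v)$ for every vertex $v$.

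If $v$ is not a turning vertex, then $v^-$, $v$ and $v^+$ follow the same pattern, so they have three different classes. If $z=z_B$, then $\varepsilon_{B^+}=-\varepsilon_B$ and the goodness of $z$ give
\begin{equation}\label{eq:turn}
c(z^-)=c(z^+)=c\big((z^-)^*\big)=c\big((z^+)^*\big)=c(z)-\varepsilon_B,
\qquad c(z^*)=c(z)+\varepsilon_B .
\end{equation}
This proves (i).

For $t\in T$, the vertices $t$ and $t^*$ are settled, so their classes are their marks. In particular $c(t)=\beta_t$ and $c(t^*)\ne\alpha_t$. Being settled, $t$ is not a turning vertex, so exactly one of $t^-$ and $t^+$ has class $\alpha_t$. This proves (iii).

It remains to prove (ii). Two vertices see each other exactly when they lie in a common closed neighborhood. By (i), each closed neighborhood $N[w]$ contains exactly one pair of vertices of the same class. This pair is $\{w^-,w^+\}$ if $w$ is a turning vertex, and otherwise it consists of $w^*$ and one of $w^-,w,w^+$.

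Call $u$ a \emph{root} if $u^*$ is a turning vertex or if $c(u)=c(u^*)$. When $u$ is not a root, exactly one of $(u^*)^-$ and $(u^*)^+$ has the same class as $u$, and we denote it by $f(u)$. The edges of $\Gamma_c$ are then:
\begin{enumerate}[(1)]
\item the pairs $uf(u)$, where $u$ is not a root;
\item the edges $uu^*$ of $M$ with $c(u)=c(u^*)$;
\item the pairs $z^-z^+$, where $z$ is a turning vertex.
\end{enumerate}

Starting from any vertex $u$ and iterating $f$, we reach a root in at most $199$ steps. Otherwise $(u,f(u),\dots,f^{200}(u))$ would be a chain whose terms all have class $c(u)$, and a bad event would occur. Hence the edges of type (1) form a spanning forest in which each tree contains exactly one root and has depth at most $199$.

The edges of types (2) and (3) join roots to roots; for type (3) this follows from~\eqref{eq:turn}. Each of these two types forms a matching. By~\eqref{eq:turn}, an edge $z^-z^+$ of type (3) is the middle edge of a path
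\[
(z^-)^*,\ z^-,\ z^+,\ (z^+)^*
\]
whose other two edges have type (2). The two ends of this path are settled, whereas the ends of an edge of type (3) never are. So this path is a whole component of the graph formed by the edges of types (2) and (3). All components of that graph are thus paths with at most three edges.

It follows that $\Gamma_c$ is a forest whose components have diameter at most $199+3+199=401$. This proves (ii) and Proposition~\ref{prop:main}.

\subsection{Third round: classes to colors}

We return to the counterexample $G$ and to $Y$, $H$, $T$ and $K$ from Section~\ref{sec:structure}. We use a set of $q$ colors containing $\Z_3\times\{0,1\}$. By Lemma~\ref{lem:Y}, the graph $Y$ has a 2-distance coloring $\psi$ with these colors.

Let $t\in T$ and let $s_t$ be its neighbor in $Y$. If $\psi(s_t)\in\Z_3\times\{0,1\}$, let $\alpha_t$ be the class of this color, and otherwise let $\alpha_t=0$. Four colors of $\Z_3\times\{0,1\}$ have a class different from $\alpha_t$, and $s_t$ has two neighbors in $Y$. So we can choose a color $(\beta_t,b_t)$ with $\beta_t\ne\alpha_t$ that $\psi$ uses on neither of these neighbors.

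Let $c$ be given by Proposition~\ref{prop:main}. For $t\in T$, let $t'$ be the unique neighbor of $t$ in $K$ of class $\alpha_t$. The vertices $t$ and $t'$ have different classes, so they lie in different components of $\Gamma_c$. Moreover, two vertices in one component are at distance at most $802$ in $K$. Hence all the vertices $t$ and $t'$, for $t\in T$, lie in distinct components. By Observation~\ref{obs:bits}, there is a 2-distance 6-coloring $\phi$ of $K$, with classes given by $c$, such that
\[
\phi(t)=(\beta_t,b_t)\quad\text{and}\quad\phi(t')\ne\psi(s_t)\qquad\text{for every }t\in T.
\]
No other vertex of $N[t]$ has class $\alpha_t$, so the color $\psi(s_t)$ does not appear on $N[t]$.

Color $G$ by $\psi$ on $Y$ and by $\phi$ on $H$. Consider a path of length 1 or 2 in $G$. If its ends both lie in $Y$, or both lie in $H$, then by Lemma~\ref{lem:Y}(a) so does the whole path, and its ends have different colors. Otherwise the path uses an edge $s_tt$ with $t\in T$. Its ends are then either $s_t$ and a vertex of $N[t]$ in $H$, or $t$ and a neighbor of $s_t$ in $Y$. In both cases we have made their colors different. So $G$ has a 2-distance $q$-coloring. This contradiction proves Theorems~\ref{thm:girth} and~\ref{thm:local}.

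\section{Discussion on Theorems~\ref{thm:girth} and~\ref{thm:local}}\label{sec:discussion}

We first derive the sharp form of our result.

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
By Theorem~\ref{thm:local} with $k=2$ and $q=6$, it is enough to show that $\chi^2(C)\le6$ for every connected subcubic graph $C$ with $\mu(C)\le2$. Let $C$ be a smallest counterexample. Its connected subgraphs also have cyclomatic number at most 2. As in Lemma~\ref{lem:bridgeless}, it has minimum degree at least 2.

Suppose $u$ and $v$ are adjacent 2-vertices. No path of length 2 between two other vertices passes through $u$ or $v$, and each of $u,v$ sees at most five vertices. So a coloring of $C-\{u,v\}$ extends to $C$, a contradiction. Thus every 2-vertex is adjacent to two 3-vertices. Since $|E(C)|\le|V(C)|+1$, there are at most two 3-vertices, and hence at most three 2-vertices. Then $C$ has at most five vertices, again a contradiction.

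For sharpness, take a 5-cycle and add a path of length 2 between two of its nonadjacent vertices. This graph has 6 vertices, 7 edges and diameter 2. It satisfies the hypothesis and needs six colors. Next, subdivide once each of the three edges at one vertex of $K_4$. This graph, due to Wegner~\cite{Weg}, has 7 vertices, 9 edges and diameter 2, so it needs seven colors. Its connected subgraphs have cyclomatic number at most 3.
\end{proof}

Proposition~\ref{prop:main} gives more than a coloring. If $K$ is a cubic graph of girth at least $10^5$ with a perfect matching, then $V(K)$ splits into three dominating sets of $K$, each inducing in the square $K^2$ a forest with components of bounded size. The square cannot be split into two induced forests. Indeed, with two classes each closed neighborhood contains at least two pairs of the same class, and each pair lies in at most two closed neighborhoods. The conflict graph then has at least as many edges as vertices, so it contains a cycle.

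Several questions remain open.
\begin{itemize}
\item \emph{The girth.} The Heawood graph has girth 6 and needs seven colors, since any two vertices on the same side of its bipartition see each other. So the least girth that guarantees six colors for all subcubic graphs lies between $7$ and $10^5$.
\item \emph{Five colors.} There are cubic graphs of arbitrarily large girth that need five colors (see Section~\ref{sec:random}). Thus the bound in Theorem~\ref{thm:girth} is within one of the truth, and Theorem~\ref{thm:local} is false for $q=4$. We do not know whether five colors suffice for large girth.
\item \emph{Planar graphs.} Our results do not contain Theorem~\ref{thm:LV}. They settle neither the case of planar girth 7 raised in~\cite{LV} nor the conjecture on cubic bipartite planar graphs, because such graphs may have many short cycles close together.
\item \emph{List coloring.} The proof needs one partition of the colors into three pairs that is common to all vertices. It gives no bound for list coloring.
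\end{itemize}

\section{Application to random cubic graphs}\label{sec:random}

\begin{corollary}\label{cor:random}
Let $G_n$ be a uniformly random cubic graph on $n$ labeled vertices, with $n$ even. Then $\chi^2(G_n)\in\{5,6\}$ with probability tending to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
For every fixed $N$, with probability tending to 1, no subgraph of $G_n$ on at most $N$ vertices has more edges than vertices~\cite{Wor}. Corollary~\ref{cor:sharp} then gives $\chi^2(G_n)\le6$.

For the lower bound, note that in a 2-distance 4-coloring of a cubic graph each vertex has exactly one neighbor of each other color. So $n=4m$ for some integer $m$, and each color is used $m$ times. We count such colorings in the pairing model, in which each vertex has three half-edges and the $3n$ half-edges are paired uniformly at random. There are $n!/(m!)^4$ ways to color the vertices. There are then $6^n$ ways to decide which half-edge of each vertex leads to which color, and $(m!)^6$ ways to pair the half-edges accordingly. By Stirling's formula, the expected number of colorings is
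\[
\frac{n!\,(m!)^2\,6^n}{(3n-1)!!}=3^{-n/2}\,n^{O(1)},
\]
which tends to 0. The pairing model gives a simple graph with probability bounded away from 0, and conditioned on this it gives $G_n$~\cite{Wor}. The lower bound follows.
\end{proof}

For every fixed $g$, the graph $G_n$ has girth at least $g$ with probability bounded away from 0 for large $n$~\cite{Wor}. Hence there are cubic graph of arbitrarily large girth with $\chi^2\ge5$, as claimed in Section~\ref{sec:discussion}.

\end{document}
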